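\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\uK}{\underline{K}}
\newcommand{\oK}{\overline{K}}
\newcommand{\Zn}{\mathcal{Z}_n}
\newcommand{\On}{\mathcal{O}_n}
\newcommand{\Gam}{\operatorname{Gamma}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[Decompounding with unbounded jumps]{Decompounding discrete distributions with unbounded jumps: Exact posterior contraction rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

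\keywords{Compound Poisson process; Dirichlet prior; L\'evy measure; Minimax rate; Non-parametric Bayesian estimation; Posterior contraction rate}

\begin{abstract}
Consider a compound Poisson process with jumps in the natural numbers, recorded at times $1,\dots,n$. Gugushvili, Mariucci and van der Meulen showed that under a Gamma--Dirichlet prior the posterior for the L\'evy measure contracts in $\ell_1$ at rate $\log^\gamma n/\sqrt n$ for every $\gamma>1$, provided the jumps are bounded. We prove that for the same family of priors the rate is $1/\sqrt n$, and that boundedness can be replaced by a moment of order greater than three. For uniform Dirichlet weights no moment is needed: if the prior is placed on the observed values, the posterior attains the minimax rate over every class defined by a bound on the tail of the L\'evy measure, adaptively and without logarithmic loss. If it is placed on all integers up to the sample maximum, the rate is $1/\sqrt n$ if and only if the tail is $O(x^{-2})$.
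\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem formulation}

Let $X=(X_t:t\ge0)$ be a compound Poisson process with intensity $\la>0$ and jump distribution $p$ on $\N=\{1,2,\dots\}$. Its law is determined by the L\'evy measure $\nu=\la p$. We observe the increments $Z_i=X_i-X_{i-1}$, $i=1,\dots,n$, and write $\Zn=(Z_1,\dots,Z_n)$. The individual jumps are hidden, and the decompounding problem is to recover $\nu$ from their sums. The L\'evy measure that generates the data is denoted by $\nu^0$.

\citet{gmm20} equip $\la$ with a Gamma prior and $p$ with a Dirichlet prior on $\{1,\dots,m_n\}$. Their Theorem~1, proved with $m_n\asymp\log n$, states that if $\nu^0$ has finite support, then for every $\gamma>1$
\begin{equation}\label{eq:gmm}
\Pi_n\bigl(\|\nu-\nu^0\|_1\ge n^{-1/2}\log^\gamma n\mid\Zn\bigr)\to0\quad\text{in probability.}
\end{equation}
They leave the case of unbounded jumps open, and note that it includes one of their own simulation examples. We ask what the exact rate is, and how it depends on the tail of $\nu^0$.

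\subsection{Approach and results}

Theorem~\ref{thm:moment} removes the logarithm from \eqref{eq:gmm} and replaces finite support by a finite moment of order greater than three. Theorem~\ref{thm:tails} gives a rate for every finite L\'evy measure. For uniform Dirichlet weights on the observed values this rate is minimax optimal, by Theorem~\ref{thm:lower}. Corollary~\ref{cor:iff} gives necessary and sufficient conditions for the rate $1/\sqrt n$.

The proof of \eqref{eq:gmm} bounds the $\ell_1$-error by the Hellinger error for the law of $Z_1$. This is wasteful, because the Hellinger error grows with the number of values that $Z_1$ is likely to take. We bound instead the Hellinger error on $\{0,\dots,K\}$, for all relevant scales $K$ at once. To do so, we move a posterior draw $\nu$ towards the truth, by a fraction $e^{-k/K}$ in coordinate $k$. Exponential weights commute with convolution, so the resulting gain in likelihood can be bounded from below explicitly. A change of variables shows that a typical posterior draw cannot gain much. Comparing the two bounds controls the error at scale $K$ by the errors at larger scales, and an induction finishes the proof.

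\subsection{Related literature}

The closest work is \citet{gmm20}, from which we take the prior and a stability estimate. We know of no later improvement of \eqref{eq:gmm}. Plug-in estimators for the discrete problem are due to \citet{bg03,bg04}, and the stability estimate rests on their inversion formula. The rates below are the familiar ones for an empirical distribution in $\ell_1$; see \citet{bk13} and \citet{ckw20}. A plug-in estimator inherits them through the stability estimate. The difficulty with the posterior is that it obeys infinitely many positivity constraints, any number of which may be active at $\nu^0$.

Bayesian decompounding of jump densities is studied by \citet{gms15,gms18} and \citet{ns19}, and by \citet{nguyen26} for approximate Bayesian computation. These results do not apply to jumps in $\N$.

Several of our tools have known sources. Changing variables in the posterior to get beyond the Hellinger rates of \citet{ggv00} is an idea of, among others, \citet{castillo14} and \citet{ns19}. Localisation by exponential weights goes back to \citet{ct73}. Our use of Jensen's inequality is the one behind the EM algorithm of \citet{dlr77}. The minimax bound follows the method of \citet{assouad83}.

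\subsection{Outline}

Section~\ref{sec:prior} describes the prior and the posterior. Section~\ref{sec:asymptotics} contains the results and their proofs, and Section~\ref{sec:outlook} lists what remains open. Technical lemmas are proved in Appendix~\ref{app:lemmas}.

\subsection{Notation}

Sequences are indexed by $\N_0$, and a measure on $\N$ is a non-negative sequence that vanishes at $0$. Products, roots and inequalities of sequences are meant entrywise, $*$ is convolution with unit $\delta_0$, and $\sum x$ is the sum of the entries of $x$. For a finite measure $\nu$ on $\N$ put
\[
f_\nu=\exp(\nu)=\sum_{j\ge0}\frac{\nu^{*j}}{j!},\qquad q_\nu=e^{-\|\nu\|_1}f_\nu,
\]
so that $q_\nu$ is the law of $Z_1$. Then $f_\nu(0)=1$, and for $z\ge1$ the difference $f_\nu(z)-\nu_z$ is a polynomial in $\nu_1,\dots,\nu_{z-1}$ with non-negative coefficients. Furthermore,
\begin{equation}\label{eq:algebra}
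f_{\nu+\mu}=f_\nu*f_\mu\ge f_\nu+\mu,\qquad f_{w\nu}=wf_\nu\quad\text{if }w_z=e^{-z/K}.
\end{equation}
We write $\la,f,q$ for $\|\nu\|_1,f_\nu,q_\nu$, and $\la^0,f^0,q^0$ for the same objects under $\nu^0$. Let $n_z=\#\{i:Z_i=z\}$, $\hat q_z=n_z/n$ and $\On=\{z\ge1:n_z\ge1\}$. The log-likelihood is
\[
\ell(\nu)=\sum_z n_z\log f_\nu(z)-n\|\nu\|_1 .
\]
The posterior \emph{contracts at rate} $\eps_n$ if $\Pi_n(\|\nu-\nu^0\|_1\ge M_n\eps_n\mid\Zn)\to0$ in probability for every $M_n\to\infty$.

\section{Prior and posterior}\label{sec:prior}

\subsection{Prior}

Fix $b>0$ and $\ua\in(0,1]$. Given a finite set $S\subset\N$, a number $a>0$ and weights $\alpha_k\in[\ua,1]$, the prior $\Pi_n$ is the law of $\nu=\la p$, where independently
\[
\la\sim\Gam(a,b),\qquad (p_k)_{k\in S}\sim\operatorname{Dir}\bigl((\alpha_k)_{k\in S}\bigr),
\]
and $p_k=0$ for $k\notin S$. Here $b$ is a rate parameter. The quantities $S$, $a$ and $\alpha_k$ may depend on $n$ and on the data; in the latter case they are plugged into Bayes' formula. We assume throughout that, with probability tending to one,
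\begin{equation}\label{eq:standing}
\On\subseteq S\qquad\text{and}\qquad a\le A:=\sum_{k\in S}\alpha_k .
\end{equation}
For $a=A$ the coordinates $\nu_k$ are independent Gamma variables. The prior in \eqref{eq:gmm} has $S=\{1,\dots,m_n\}$ and $a\le1$.

\subsection{Posterior}

For $r>0$ let $\Pi^r$ be the law on $(0,\infty)^S$ with density proportional to
\[
e^{\ell(\nu)-r\|\nu\|_1}\prod_{k\in S}\nu_k^{\alpha_k-1}.
\]

\begin{lemma}\label{lem:mixture}
Under \eqref{eq:standing} the posterior is a mixture of the laws $\Pi^r$ over a random $r\ge b$. If $n-n_0\ge2$, then
\[
\ee[r\mid\Zn]\le b+|S|\,\frac{n+b}{n-n_0-1}.
\]
Each $\Pi^r$ is a mixture of product laws $\bigotimes_{k\in S}\Gam(\alpha_k+\mu_k,n+r)$ with $\mu_k\in\N_0$.
\end{lemma}

\begin{proof}
The prior density of $\nu$ is proportional to $\la^{a-A}e^{-b\la}\prod_k\nu_k^{\alpha_k-1}$. If $a=A$, take $r=b$. Otherwise let $r-b$, given $\nu$ and the data, be $\Gam(A-a,\la)$. Then $\nu$ given $r$ and the data has law $\Pi^r$, and $\ee[r-b\mid\Zn]\le|S|\,\ee[1/\la\mid\Zn]$.

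The product $\prod_if_\nu(Z_i)$ is a polynomial in $\nu$ with non-negative coefficients, which gives the last claim. All its monomials have degree at least $n-n_0$. So the posterior of $\la$ is a mixture of laws $\Gam(a+j,n+b)$ with $j\ge n-n_0$, and this bounds $\ee[1/\la\mid\Zn]$.
\end{proof}

\section{Frequentist asymptotics}\label{sec:asymptotics}

\begin{thm}\label{thm:moment}
Let $S=\{1,\dots,m_n\}$ with $m_n=O_P(\sqrt n)$. If $\nu^0\neq0$ and $\sum_kk^\beta\nu^0_k<\infty$ for some $\beta>3$, then the posterior contracts at rate $1/\sqrt n$.
\end{thm}

\begin{rem}
For $a\le1$, the choices $m_n\asymp\sqrt n$ and $m_n=\max_iZ_i$ are admissible whenever $\nu^0$ is as in the theorem (in the second case we also need $a\le A$, for instance $a\le\ua$). If $\nu^0$ has finite support, then $Z_1$ has all exponential moments, so $\max_iZ_i=o_P(\log n)$ and $m_n\asymp\log n$ is admissible too. Thus Theorem~\ref{thm:moment} contains \eqref{eq:gmm}. It also covers the geometric example of \citet{gmm20}.
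\end{rem}

The tail function of a measure $\nu$ is $x\mapsto\nu([x,\infty))$, $x>0$. Let $F$ be the tail function of any finite non-zero measure on $\N$, and put
\[
\mathcal V(F)=\bigl\{\nu:\ \nu([x,\infty))\le F(x)\text{ for all }x,\ \|\nu\|_1\ge F(1)/2\bigr\}.
\]
For $t>0$ define $\psi_t(F)$ as the positive solution $\eps$ of
\begin{equation}\label{eq:rate}
J_F(t\eps)=\sqrt t\,\eps,\qquad\text{where}\quad J_F(x)=\int_0^x\sqrt{\frac{F(y)}{y}}\dd y .
\end{equation}
The ratio $J_F(t\eps)/\eps$ decreases strictly from $\infty$ to $0$. So the solution is unique, and $J_F(t\eps)\le\sqrt t\,\eps$ exactly when $\eps\ge\psi_t(F)$. Since $J_F(x)=o(\sqrt x)$ at infinity, $\psi_n(F)\to0$. We have $\psi_n(F)\asymp n^{-1/2}$ if and only if $J_F(\infty)<\infty$. If $F(x)\asymp x^{-\beta}$ at infinity, then
\[
\psi_n(F)\asymp
\begin{cases}
n^{-1/2},&\beta>1,\\
n^{-1/2}\log n,&\beta=1,\\
n^{-\beta/(1+\beta)},&0<\beta<1.
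\end{cases}
\]

\begin{thm}\label{thm:tails}
Let $\nu^0\in\mathcal V(F)$, where $\nu^0$ may vary with $n$, and let $\eps_n\to0$. Suppose that either
\begin{itemize}
\item[(a)] $\alpha_k=1$ for all $k$ and $\eps_n\ge\psi_n(F)$, or
\item[(b)] $S=\{1,\dots,m_n\}$ and $\eps_n\ge\psi_{n/\log^2n}(F)$.
\end{itemize}
If $|S|=O_P(n\eps_n)$, then the posterior contracts at rate $\eps_n$. In (a), the condition on $|S|$ always holds for $S=\On$.
\end{thm}

As $\nu^0$ may vary with $n$, the conclusion is uniform over $\mathcal V(F)$. In particular, the single choice $S=\On$, $\alpha_k=1$, $a\le1$ attains the rate $\psi_n(F)$ for every $F$. The next result shows that neither this rate nor the condition on $|S|$ can be improved. Put
\[
\sigma_n(\nu)=\sum_k\min\bigl(\nu_k,\sqrt{\nu_k/n}\bigr).
\]

\begin{thm}\label{thm:lower}
{\rm(a)} For every $n$ and every estimator $\hat\nu$, even one based on the whole path $(X_t:t\le n)$,
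\[
\sup_{\nu\in\mathcal V(F)}\pp_\nu\bigl(\|\hat\nu-\nu\|_1\ge\psi_n(F)/576\bigr)\ge1/8 .
\]
{\rm(b)} For every fixed finite $\nu^0\ne0$ there is $c>0$ such that, with probability tending to one,
\[
\Pi_n\Bigl(\|\nu-\nu^0\|_1\ge c\bigl\{\sigma_n(\nu^0)+\min(1,|S|/n)\bigr\}\Bigm|\Zn\Bigr)\ge c .
\]
\end{thm}

\begin{cor}\label{cor:iff}
Let $\alpha_k=1$ for all $k$ and $a\le1$. Let $\nu^0\neq0$ be a fixed finite measure with tail function $F$.
\begin{itemize}
\item[(a)] For $S=\{1,\dots,\max_iZ_i\}$, the posterior contracts at rate $1/\sqrt n$ if and only if $F(x)=O(x^{-2})$.
\item[(b)] For $S=\On$ and non-increasing $(\nu^0_k)_{k\geq1}$, the posterior contracts at rate $\sigma_n(\nu^0)$ and at no faster rate. This rate is $1/\sqrt n$ if and only if $\sum_k\sqrt{\nu^0_k}<\infty$.
\end{itemize}
\end{cor}

The proofs occupy the rest of this section.

\subsection{Basic posterior inequalities}

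Lemma~1 of \citet{gmm20} states that $\|\nu-\nu^0\|_1\le x/(1-x)$ whenever $x:=\|\exp(\la^0\delta_0-\nu^0)\|_1\|q-q^0\|_1<1$. The first norm is at most $e^{2\la^0}$, so
\begin{equation}\label{eq:stability}
\|\nu-\nu^0\|_1\le2e^{2\la^0}\|q-q^0\|_1\qquad\text{if }\ 2e^{2\la^0}\|q-q^0\|_1\le1 .
\end{equation}

Call a measurable map $T:(0,\infty)^S\to(0,\infty)^S$ \emph{triangular} if each $T_k(\nu)$ depends only on $(\nu_j)_{j\le k}$, and is strictly increasing and locally absolutely continuous in $\nu_k$. The map may depend on the data. Define its \emph{cost} by
\[
c_T(\nu)=\sum_{k\in S}\Bigl\{(1-\alpha_k)\log\frac{T_k(\nu)}{\nu_k}-\log\frac{\partial T_k}{\partial\nu_k}(\nu)\Bigr\}.
\]

\begin{lemma}\label{lem:move}
If $T$ is triangular and $x>0$, then with $\Pi^r$-probability at least $1-e^{-x}$,
\[
\ell(T\nu)-\ell(\nu)\le r\bigl(\|T\nu\|_1-\|\nu\|_1\bigr)+c_T(\nu)+x .
\]
\end{lemma}

\begin{proof}
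Let $\pi$ be the density of $\Pi^r$. Substituting one variable at a time, starting with the largest index, gives $\int\pi(T\nu)\prod_k(\partial T_k/\partial\nu_k)\dd\nu\le1$. This says that
\[
\exp\bigl\{\ell(T\nu)-\ell(\nu)-r(\|T\nu\|_1-\|\nu\|_1)-c_T(\nu)\bigr\}
\]
has mean at most one. Apply Markov's inequality.
\end{proof}

We shall need to move a measure $\mu$ onto $S$ without losing much likelihood. Put
\[
P\mu=\ind_S\,(\mu+f_\mu-f_{\ind_S\mu}).
\]

\begin{lemma}\label{lem:project}
Let $\On\subseteq S$ and $\omega=e^{\|\mu\|_1}\mu(\N\setminus S)$. Then $P\mu\ge\ind_S\mu$, $\|P\mu-\ind_S\mu\|_1\le\omega$ and $\ell(P\mu)\ge\ell(\mu)-n\omega$. For $k\in S$, the difference $(P\mu)_k-\mu_k$ depends only on $\mu_1,\dots,\mu_{k-1}$, and it vanishes if $S=\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
The sequence $f_\mu-f_{\ind_S\mu}$ is non-negative, with mass $e^{\|\mu\|_1}-e^{\mu(S)}\le\omega$. By \eqref{eq:algebra}, $f_{P\mu}\ge f_\mu$ on $S$, which gives the bound on $\ell$. The last statement holds because $\mu_k$ cancels in $f_\mu(k)-f_{\ind_S\mu}(k)$.
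\end{proof}

\subsection{Proof of Theorems \ref{thm:moment} and \ref{thm:tails}}

We treat three cases together, and attach a function $\phi$ to each:
\begin{itemize}
\item[(A)] Theorem~\ref{thm:tails}(a), with $\phi(K)=K$;
\item[(B)] Theorem~\ref{thm:tails}(b), with $\phi(K)=K\log^2n$;
\item[(C)] Theorem~\ref{thm:moment}, with $\phi(K)=K^3$, $\eps_n=n^{-1/2}$ and $F$ the tail function of $\nu^0$.
\end{itemize}
We write $\eps=\eps_n$ and take $n$ large. The letters $K,L$ always denote elements of $\{1,2,4,\dots\}$, also in sums. Constants $c,C>0$ may change from line to line and depend only on $F$, $\ua$ and $b$, unless a subscript indicates more. Under $\pp$, the data are generated by $\nu^0$, and $(r,\nu)$ is then drawn as in Lemma~\ref{lem:mixture}. It suffices to prove that $\|\nu-\nu^0\|_1=O_{\pp}(\eps)$.

\subsubsection{Tails and noise}

Let $G(x)=q^0([x,\infty))$, and let $\oK$ be the smallest power of two with $\phi(\oK)\ge n\eps$.

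\begin{lemma}\label{lem:tail}
We have $n\eps^2\ge c\,\phi(1)$, $\phi(\oK)\le8n\eps$, and
\begin{equation}\label{eq:tail}
\sum_{L\le\oK}\sqrt{\phi(L)G(L/2)}\le C\sqrt n\,\eps,\qquad\sigma_n(q^0)\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
If $j$ jumps add up to at least $x$, then one of them is at least $x/j$. With $\pi_j$ the Poisson$(\la^0)$ probabilities, this gives
\begin{equation}\label{eq:GF}
G(x)\le\sum_{j\ge1}\pi_{j-1}F(x/j).
\end{equation}
In case (C) it follows that $G(x)\le Cx^{-\beta}$, and the first three claims are immediate.

In cases (A) and (B) put $t=n/\phi(1)$, so that $J_F(t\eps)\le\sqrt t\,\eps$. If $t\eps\le1$, this inequality reads $\eps\ge4F(1)$, which is false for large $n$. Hence $t\eps>1$ and $\sqrt t\,\eps\ge J_F(1)$. This gives the first claim, and also $\oK/2<t\eps$, which gives the second. By \eqref{eq:GF}, $J_G(x)\le\sum_j\sqrt{j\pi_{j-1}}\,J_F(x/j)\le CJ_F(x)$. Since $\sqrt{LG(L/2)}\le C\int_{L/4}^{L/2}\sqrt{G(y)/y}\dd y$, the sum in \eqref{eq:tail} is at most $C\sqrt{\phi(1)}\,J_F(t\eps)\le C\sqrt n\,\eps$.

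For the last claim, the index $z=0$ contributes at most $n^{-1/2}$ to $\sigma_n(q^0)$. A block $[L/2,L)$ with $2\le L\le\oK$ contributes at most $\sqrt{LG(L/2)/n}$. The remaining indices contribute at most $G(\oK/2)\le Cn\eps^2/\phi(\oK)\le C\eps$.
\end{proof}

Bounding by first or by second moments, we get
\begin{equation}\label{eq:means}
\ee\|\hat q-q^0\|_1\le2\sigma_n(q^0),\qquad\ee|\On|\le\ee\sum_z\sqrt{n_z}\le n\sigma_n(q^0).
\end{equation}
This proves the last statement of Theorem~\ref{thm:tails}. Next define
\begin{gather*}
U_z=\Bigl(\sqrt{n_z}-\sqrt{nq^0_z}\Bigr)^2,\qquad
V_z=\frac{n\hat q_z^2}{f_z}\,\ind\{z\in\On,\ f_z\le\hat q_z/12\},\\
W_z=(n\nu_z)^{-\ua/4}\,\ind\{z\in S\}.
\end{gather*}

\begin{lemma}\label{lem:good}
For each $\delta>0$ there is $B\ge1$ such that, for large $n$, with $\pp$-probability at least $1-\delta$, both \eqref{eq:standing} and the following bounds hold:
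\begin{gather}
|S|+r+n\|\hat q-q^0\|_1+\sum_z\bigl(\sqrt{n_z}+U_z+V_z+W_z\bigr)\le Bn\eps,\label{eq:G1}\\
\sum_{z\le x}(U_z+V_z+W_z)\le Bx\qquad\text{for all }x\ge1.\label{eq:G2}
\end{gather}
\end{lemma}

The proof is in Appendix~\ref{app:lemmas}. From now on we work on this event. In particular $r\le n$.

\subsubsection{A global bound}

Put
\[
d_z=\Bigl(\sqrt{q_z}-\sqrt{q^0_z}\Bigr)^2,\qquad D_K=\sum_ze^{-z/K}d_z .
\]

\begin{lemma}\label{lem:global}
Outside a further event of probability at most $e^{-n\eps}$, we have $\sum_zd_z\le C_B\eps$.
\end{lemma}

\begin{proof}
Let $\mu_k=\nu^0_k+e^{\la^0}(\hat q_k-q^0_k)_+$ for $k\ge1$. By \eqref{eq:algebra}, $f_\mu\ge e^{\la^0}\hat q$ on $\N$. As $f_\mu(0)=e^{\la^0}q^0_0$,
\[
\frac{\ell(\mu)}n\ge\sum\hat q\log\hat q-\hat q_0\log\frac{\hat q_0}{q^0_0}+\la^0-\|\mu\|_1\ge\sum\hat q\log\hat q-C\|\hat q-q^0\|_1 .
\]
On $\N\setminus S$ we have $\hat q=0$ and $\mu=\nu^0\le e^{\la^0}q^0$, so $\mu(\N\setminus S)\le C\|\hat q-q^0\|_1$. By Lemma~\ref{lem:project}, the measure $\mu'=P\mu$ therefore satisfies
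\[
\ell(\mu')/n\ge\sum\hat q\log\hat q-C_B\eps,\qquad\sum_k(\mu'_k-\nu^0_k)_+\le C_B\eps .
\]
Let $\la_1=4e^{F(1)}$, $\eta_0=e^{-\la_1}/4$ and $\gamma_k=\eta_0/(1+n_k)$. The map $T_k(\nu)=\mu'_k+\gamma_k\nu_k$ is triangular, and $\ell(T\nu)\ge\ell(\mu')-n\sum_k\gamma_k\nu_k$. Using $1+\mu'_k/\nu_k\le(1+n\mu'_k)(1+1/(n\nu_k))$, and $\log(1+y)\le y^s/s$ for $0<s\le1$, we find
\[
c_T\le\sum_{k\in S}\Bigl\{\log\frac{1+n_k}{\eta_0}+\log(1+n\nu^0_k)+n(\mu'_k-\nu^0_k)_++CW_k\Bigr\}\le C_Bn\eps ,
\]
by \eqref{eq:tail}, \eqref{eq:G1} and $\log(1+y)\le\min(y,\sqrt y)$. Also $r(\|T\nu\|_1-\la)\le r\|\mu'\|_1\le C_Bn\eps$. Lemma~\ref{lem:move} with $x=n\eps$ now gives
\begin{equation}\label{eq:KL}
KL:=\sum\hat q\log(\hat q/q)\le C_B\eps+\sum_k\gamma_k\nu_k .
\end{equation}
Merging all non-zero values of $z$ shows that $KL\ge\hat q_0\la-\log2$. Since $\hat q_0\ge e^{-F(1)}/2$ and $\sum_k\gamma_k\nu_k\le e^{-F(1)}\la/4$, it follows that $\la\le\la_1$. Hence
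\[
\nu_k\le e^{\la_1}q_k\le2e^{\la_1}\bigl\{\hat q_k+(\sqrt{q_k}-\sqrt{\hat q_k})^2\bigr\}.
\]
As $\sum(\sqrt q-\sqrt{\hat q})^2\le KL$, we get $\sum_k\gamma_k\nu_k\le(|S|/n+KL)/2$. So \eqref{eq:KL} yields $KL\le C_B\eps$. Finally, $\sum d\le2KL+2\sum U/n$.
\end{proof}

We enlarge $B$ and assume from now on that
\begin{equation}\label{eq:G3}
\sum_zd_z\le B\eps .
\end{equation}
Since $q_0=e^{-\la}$, this implies $|\la-\la^0|\le1$ for large $n$.

\subsubsection{The move at scale $K$}

Fix $K<\oK$ and $\eta\in(0,1/12]$, and let $w_z=e^{-z/K}$. We first define two measures $\nu^-$ and $\nu^*$. In cases (A) and (B), let $\nu^-=\nu^*=\nu^0$. In case (C), put
\begin{equation}\label{eq:tk}
t_k=e^{k/(8K)}\Bigl(e^{-4\la^0K}\sqrt{f^0_k/n}+1/n\Bigr)
\end{equation}
and
\[
\nu^-_k=\nu^0_k\,\ind\{\nu^0_k>t_k\},\qquad
\nu^*_k=\nu^-_k+t_k\min(1,\nu_k/t_k)^{\alpha_k}\,\ind\{\nu^0_k>t_k,\ k\in S\}.
\]
This modification of $\nu^0$ compensates for the pole of the prior density at $\nu_k=0$. In all cases $\nu^-\le\nu^0$ and $\nu^-\le\nu^*\le2\nu^0$. The move is
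\[
\zeta=(\eta f-f_{\nu^-})_+,\qquad\nu'=(1-w)\nu+w(\nu^*+\zeta),\qquad T\nu=P\nu' .
\]
The term $\zeta$ will keep likelihood ratios away from zero. Both $\zeta_k$ and $\nu^*_k$ depend only on $\nu_1,\dots,\nu_k$ and are non-decreasing in $\nu_k$. By Lemma~\ref{lem:project}, $T$ is triangular, with $\partial T_k/\partial\nu_k\ge1-w_k$.

Let $g=e^{-\la^0}f_{\nu^*}$, $g^-=e^{-\la^0}f_{\nu^-}$ and
\[
\Delta=\sum\sqrt w\,\Bigl\{U/n+\bigl(\sqrt g-\sqrt{q^0}\bigr)^2+\bigl(\sqrt{g^-}-\sqrt{q^0}\bigr)^2\Bigr\}.
\]
By \eqref{eq:G2} and summation by parts, together with Lemma~\ref{lem:tolerance} in case (C),
\begin{equation}\label{eq:Delta}
\Delta\le CBK/n .
\end{equation}
Put $\eta'=\eta e^{\la-\la^0}\in[\eta/3,1/4]$. Then $\zeta=e^{\la^0}(\eta'q-g^-)_+\le4e^{\la^0}\eta'(\sqrt q-\sqrt{g^-})^2$, and so
\begin{equation}\label{eq:zeta}
\sum\sqrt w\,\zeta\le C\eta\,(D_{2K}+\Delta).
\end{equation}

\subsubsection{Gain in likelihood}

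Let $\kappa=f_{(1-w)\nu}$ and $\tau=\sum_{j\ge1}\kappa_j$. Then $\kappa_0=1$, $\kappa\le f$, $\tau\le C$ and, by \eqref{eq:algebra},
\begin{equation}\label{eq:kappa}
q=\kappa*(wq),\qquad(1+\tau)\sum wq=1 .
\end{equation}
Where $q_z>0$, put $\rho_z=\max(g_z/q_z,\eta')$ and $u_z=\hat q_z/q_z-1$. Where $q_z=0$ we have $\hat q_z=0$, and we put $\rho_z=1$ and $u_z=0$.

\begin{prop}\label{prop:gain}
With $\Xi=\sum_{y\ge0}\sum_{j\ge1}w_yq_y\kappa_j\,|u_{y+j}\log\rho_y|$,
\[
\frac{\ell(\nu')-\ell(\nu)}n\ge\frac14D_K-C\eta D_{2K}-C_\eta(\tau D_K+\Delta)-\Xi .
\]
\end{prop}

\begin{proof}
By \eqref{eq:algebra}, $f_{\nu^*+\zeta}\ge f_{\nu^*}+\zeta\ge\max(f_{\nu^*},\eta f)\ge e^{\la^0}\rho q$. Hence
\[
f_{\nu'}=\kappa*(wf_{\nu^*+\zeta})\ge e^{\la^0}\,\kappa*(w\rho q).
\]
We have $\sum(1-w)\nu=\log(1+\tau)$ and $\sum w\nu^*=\la^0+\log\sum wg$. With $\log x\le x-1$ and \eqref{eq:kappa}, this gives
\[
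\|\nu'\|_1\le\la^0+(1+\tau)\sum w(g-q)+\sum w\zeta .
\]
For an observed $z$, the numbers $\kappa_{z-y}w_yq_y/q_z$, $0\le y\le z$, add up to one. By Jensen's inequality,
\begin{align*}
\sum_z\hat q_z\log\frac{(\kappa*(w\rho q))_z}{q_z}
&\ge\sum_yw_yq_y\log\rho_y\sum_{j\ge0}\kappa_j(1+u_{y+j})\\
&\ge\sum w\hat q\log\rho+\tau\sum wq\log\rho-\Xi .
\end{align*}
The last three displays show that
\begin{multline*}
\frac{\ell(\nu')-\ell(\nu)}n\ge\sum w(\hat q\log\rho+q-g)\\
+\tau\sum w(q\log\rho+q-g)-\Xi-\sum w\zeta .
\end{multline*}
Now apply \eqref{eq:zeta} and the entrywise bounds \eqref{eq:p1} and \eqref{eq:p2} of Lemma~\ref{lem:pointwise}. The claim follows, since
\[
\tfrac12d-\bigl(\sqrt g-\sqrt{q^0}\bigr)^2\le(\sqrt q-\sqrt g)^2\le2d+2\bigl(\sqrt g-\sqrt{q^0}\bigr)^2
\]
and $\sum w(\sqrt{\hat q}-\sqrt g)^2\le2\Delta$.
\end{proof}

The remaining estimates are made under the induction hypothesis
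\begin{equation}\label{eq:H}
D_L\le M\phi(L)/n\quad\text{for all }L>K,
\end{equation}
where $M\ge B$. Put $\Theta=M\phi(K)/n$. Then
\begin{equation}\label{eq:Theta}
D_K\le D_{2K}\le8\Theta,\qquad\Delta\le CB\Theta/M\le C\Theta .
\end{equation}
Let $I_L=(L,2L]$ for $L<\oK$, and $I_{\oK}=(\oK,\infty)$. By \eqref{eq:H}, and by \eqref{eq:G3} for $L=\oK$,
\begin{equation}\label{eq:shell}
\sum_{z\in[0,L]\cup I_L}d_z\le CM\phi(L)/n,\qquad K\le L\le\oK .
\end{equation}

\begin{lemma}\label{lem:cross}
Under \eqref{eq:H}, $\Xi\le C_\eta\sqrt\Theta\,\bigl(\sqrt{\tau\Theta}+M\eps\bigr)$.
\end{lemma}

\begin{proof}
For $I\subseteq\N$ let $\Xi(I)$ be the part of $\Xi$ with $y+j\in I$, and put
\[
\gamma(I)=\sup_y\sqrt{w_y}\sum_{j\ge1:\,y+j\in I}\kappa_j .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:kappa}, \eqref{eq:p2} and \eqref{eq:Theta},
\[
\Xi(I)^2\le\Bigl(\sum_{z\in I}q_zu_z^2\Bigr)\,\gamma(I)\sum\sqrt w\,q\log^2\rho\le C_\eta\Theta\,\gamma(I)\sum_{z\in I}q_zu_z^2 .
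\]
Let $z\ge1$. If $\hat q_z\le12f_z$, then $q_zu_z^2\le C(\sqrt{\hat q_z}-\sqrt{q_z})^2\le C(d_z+U_z/n)$. Otherwise $q_zu_z^2\le\hat q_z^2/q_z\le CV_z/n$. By \eqref{eq:G1}, \eqref{eq:G2} and \eqref{eq:shell}, the sum of $q_zu_z^2$ is therefore at most $C\Theta$ over $[1,K]$, and at most $CM\phi(L)/n$ over $I_L$ for $K\le L\le\oK$.

Clearly $\gamma([1,K])\le\tau$. For $I_L$ there are two possibilities. If $y>L/2$, then $\sqrt{w_y}\le e^{-L/(4K)}$. If $y\le L/2$, then only indices $j\in[L/2,L]\cup I_L$ occur, and we use $\kappa\le f\le C(q^0+d)$ with \eqref{eq:shell}. Thus
\[
\gamma(I_L)\le\tau e^{-L/(4K)}+CG(L/2)+CM\phi(L)/n .
\]
Adding up the parts, $\Xi/(C_\eta\sqrt\Theta)$ is at most
\[
\sqrt{\tau\Theta}+\sum_{K\le L\le\oK}\sqrt{\frac{M\phi(L)}n}\,\biggl(\sqrt\tau\,e^{-L/(8K)}+\sqrt{G(L/2)}+\sqrt{\frac{M\phi(L)}n}\,\biggr).
\]
Since $\phi(L)\le(L/K)^3\phi(K)$, the first part of the sum is at most $C\sqrt{\tau\Theta}$. By Lemma~\ref{lem:tail}, the other two parts are at most $C\sqrt M\eps$ and $CM\eps$.
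\end{proof}

\subsubsection{Cost of the move}

\begin{lemma}\label{lem:cost}
Under \eqref{eq:H}, and if $K\ge\log M$, we have $c_T\le C\eta nD_{2K}+CB\phi(K)$.
\end{lemma}

\begin{proof}
First,
\[
-\sum_{k\ge1}\log(1-w_k)=\sum_{j\ge1}\frac1{j(e^{j/K}-1)}\le2K .
\]
This settles case (A). In the other cases $S$ is an interval, so $T_k=\nu'_k$. For $x_k\ge0$ we have $1+w_kx_k/\nu_k\le(1+n\sqrt{w_k}\,x_k)(1+\sqrt{w_k}/(n\nu_k))$, and the logarithm of the last factor is at most $Cw_k^{\ua/8}W_k$. By \eqref{eq:G2},
\begin{equation}\label{eq:split}
\sum_{k\in S}\log\Bigl(1+\frac{w_kx_k}{\nu_k}\Bigr)\le\sum_k\log(1+n\sqrt{w_k}\,x_k)+CBK .
\end{equation}
For $x=\zeta$ the right-hand side is at most $C\eta nD_{2K}+CBK$, by \eqref{eq:Delta} and \eqref{eq:zeta}. For $x=\nu^0$ it is at most $CBK\log^2n$, as one sees by splitting the sum at $k=2K\log n$. Since $T_k/\nu_k\le1+w_k(\nu^0_k+\zeta_k)/\nu_k$ in case (B), that case is settled too.

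In case (C), call $k\in S$ \emph{bad} if $\nu^0_k>\max(t_k,2\nu_k)$. If $k$ is not bad, then $\nu^*_k\le4\nu_k$, and the $k$th term of $c_T$ is at most
\begin{equation}\label{eq:regular}
-\log(1-w_k)+4w_k+\log(1+w_k\zeta_k/\nu_k).
\end{equation}
These quantities add up to at most $C\eta nD_{2K}+CBK$.

If $k$ is bad, then $T_k/\max(\nu_k,t_k)\le1+2\nu^0_k/t_k+w_k\zeta_k/\nu_k$. If moreover $\nu_k<t_k$, then $\partial T_k/\partial\nu_k\ge w_k\alpha_k(\nu_k/t_k)^{\alpha_k-1}$, so the $k$th term of $c_T$ is at most $(1-\alpha_k)\log(T_k/t_k)+k/K-\log\alpha_k$. In either situation that term exceeds \eqref{eq:regular} by at most
\begin{equation}\label{eq:extra}
k/K+\log(1/\ua)+\log(1+2\nu^0_k/t_k).
\end{equation}
For a bad $k$ we have $\nu^0_k\le2|\nu_k-\nu^0_k|$. By \eqref{eq:H}, $n\sum_{z\le k}d_z\le CM(k+K)^3$. Lemma~\ref{lem:coordinate} and \eqref{eq:tk} then give
\[
1<\frac{\nu^0_k}{t_k}\le CM(k+K)^3\exp\Bigl(4\la^0K+\sqrt{\la^0k}-\frac k{8K}\Bigr)\le\exp\Bigl(CK-\frac k{16K}\Bigr).
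\]
In the last step we used $M\le e^K$, $\sqrt{\la^0k}\le k/(32K)+8\la^0K$ and $(k+K)^3\le CK^3e^{k/(32K)}$. So every bad $k$ is at most $CK^2$, and for such $k$ the quantity \eqref{eq:extra} is at most $CK$. The bad indices thus add at most $CK^3$.
\end{proof}

\begin{prop}\label{prop:upper}
Assume \eqref{eq:H} and $K\ge\log M$. If the inequality of Lemma~\ref{lem:move} holds for $T$ with $x=K$, then
\[
\frac{\ell(\nu')-\ell(\nu)}n\le C\eta\Theta+CB\Theta/M+CB\eps\sqrt\Theta .
\]
\end{prop}

\begin{proof}
The mass of $\nu'$ is bounded by $C$. For $k\in\N\setminus S$ we have $n_k=0$, so $\nu^0_k\le e^{\la^0}q^0_k=e^{\la^0}U_k/n$. Hence the number $\omega$ of Lemma~\ref{lem:project}, applied to $\nu'$, is at most $C\Delta+C\sum w\zeta$. That lemma and $r\le n$ give
\[
\frac{\ell(\nu')-\ell(\nu)}n\le2\omega+\frac rn\bigl(\|\nu'\|_1-\la\bigr)+\frac{c_T+K}n .
\]
Moreover,
\[
\|\nu'\|_1-\la=\log\frac{\sum wg}{\sum wq}+\log\frac{q_0}{q^0_0}+\sum w\zeta\le C\sqrt{D_K+\Delta}+\sum w\zeta .
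\]
Here we used that both denominators are at least $c$, and the Cauchy--Schwarz inequality. Now combine $r/n\le B\eps\le1$ with \eqref{eq:zeta}, \eqref{eq:Theta} and Lemma~\ref{lem:cost}.
\end{proof}

\subsubsection{Induction over scales}

Let $R$ be a large constant, and let $\uK$ be the smallest power of two with $\phi(\uK)\ge Rn\eps^2$. For large $n$ we have $\uK<\oK$.

We first bound $\tau$ for $K\ge\uK$. Let $L$ be the largest power of two with $\phi(L)\le\sqrt R\,n\eps^2$. It exists for large $R$, by Lemma~\ref{lem:tail}. Then $L/\uK\le R^{-1/6}$, and in particular $\uK\ge R^{1/6}$. By \eqref{eq:tail}, $G(L/2)\le Cn\eps^2/\phi(L)\le CR^{-1/2}$. By \eqref{eq:G3}, $\|q-q^0\|_1\le2\sqrt{B\eps}$. So \eqref{eq:kappa} gives, for large $n$,
\[
\tau=(1+\tau)\sum(1-w)q\le C\bigl(L/K+G(L/2)+\|q-q^0\|_1\bigr)\le CR^{-1/6}.
\]

Take $R$ so large that $\uK\ge\log M$ and $\sum_{K\ge\uK}e^{-K}\le\delta$. Outside a further event of probability at most $\delta$, the inequality of Lemma~\ref{lem:move} holds with $x=K$ for the moves at all scales $\uK\le K<\oK$. We claim that then
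\begin{equation}\label{eq:claim}
D_K\le M\phi(K)/n\qquad\text{for all }K\ge\uK .
\end{equation}
For $K\ge\oK$ this follows from \eqref{eq:G3}. Let $\uK\le K<\oK$ and assume \eqref{eq:H}. Since $\phi(K)\ge Rn\eps^2$, we have $B\eps\le M\eps\le\sqrt{M\Theta/R}$. Propositions~\ref{prop:gain} and~\ref{prop:upper}, Lemma~\ref{lem:cross} and \eqref{eq:Theta} now give
\[
D_K\le\Theta\Bigl\{C\eta+C_\eta\bigl(B/M+R^{-1/12}+\sqrt{M/R}\bigr)\Bigr\}.
\]
Choose first $\eta$ small, then $M$ large, and then $R$ large, so that the factor in braces is at most one. None of these choices depends on $n$ or $K$. This proves \eqref{eq:claim} by downward induction.

Finally, $|q-q^0|\le d+2\sqrt{q^0d}$. Apply the Cauchy--Schwarz inequality on $[0,\uK]$ and on each $I_L$. By \eqref{eq:claim}, \eqref{eq:shell}, \eqref{eq:tail} and $\phi(\uK)\le8Rn\eps^2$,
\[
\|q-q^0\|_1\le B\eps+C\sqrt{\frac{M\phi(\uK)}n}+C\sum_{\uK\le L\le\oK}\sqrt{\frac{M\phi(L)G(L/2)}n}\le C_{B,M,R}\,\eps .
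\]
This holds with probability at least $1-2\delta-e^{-n\eps}$, and $\delta$ is arbitrary. In view of \eqref{eq:stability}, Theorems~\ref{thm:moment} and~\ref{thm:tails} are proved. \qed

\subsection{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:iff}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) Let $v_k=\sum_{j\ge k}(F(j)-F(j+1))/j$ for $k\ge1$. Then $v$ is non-increasing and has mass $F(1)$, and its tail function lies between $F(2x)/2$ and $F(x)$. By Lemma~\ref{lem:monotone}, $\psi_n(F)\le36\sigma_n(v)$.

Put $\theta_k=\frac12\min(v_k,\sqrt{v_k/n})$, and draw the $\nu_k$ independently and uniformly from $\{v_k-\theta_k,v_k\}$. All these measures belong to $\mathcal V(F)$. The numbers of jumps of each size up to time $n$ are sufficient statistics, and they are independent Poisson$(n\nu_k)$ variables. The two possible laws of the $k$th count have Hellinger affinity at least $\exp(-n\theta_k^2/(2v_k))\ge e^{-1/8}$. Their total variation distance is therefore at most $(1-e^{-1/4})^{1/2}<1/2$, and so $\ee|\hat\nu_k-\nu_k|\ge\theta_k/4$.

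We may assume that $v-\theta\le\hat\nu\le v$, since clipping reduces the loss. The loss is then at most $\sum\theta$ and has mean at least $\sum\theta/4$. Hence it is at least $\sum\theta/8=\sigma_n(v)/16$ with probability at least $1/8$.

(b) Let $Y\sim\Gam(s,1)$ with $s\ge\ua$, and let $x\ge0$. Then $\ee(Y-x)^2=s+(s-x)^2\ge c(1+x)$, and
\[
\ee(Y-x)^4\le8(3s^2+6s)+8(s-x)^4\le C\bigl(\ee(Y-x)^2\bigr)^2 .
\]
By H\"older's inequality, $\ee(Y-x)^2\le C(\ee|Y-x|)^2$, and so $\ee|Y-x|\ge c(1+\sqrt x)$.

Consider one of the product laws in Lemma~\ref{lem:mixture}, and put $n'=n+r$ and $\Lambda=\|\nu-\nu^0\|_1$. For $k\notin S$ the error in coordinate $k$ is $\nu^0_k$. Hence $\ee\Lambda\ge c\{|S|/n'+\sigma_{n'}(\nu^0)\}$. By Minkowski's inequality, $\ee\Lambda^2\le C(\ee\Lambda)^2$. The Paley--Zygmund inequality gives $\Lambda\ge\ee\Lambda/2$ with probability at least $c$.

By Lemma~\ref{lem:mixture}, with probability tending to one, the event $r\le C|S|$ has posterior probability at least $1/2$. On this event, $n'\le Cn$ if $|S|\le n$, and $|S|/n'\ge c$ otherwise. As $\sigma_n(\nu^0)\le\la^0$, the claim follows in both cases.
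\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
(a) If $F(x)=O(x^{-2})$, then $J_F(\infty)<\infty$, and $\max_iZ_i=O_P(\sqrt n)$ by \eqref{eq:GF}. So Theorem~\ref{thm:tails}(a) applies with $\eps_n\asymp n^{-1/2}$. Conversely, contraction at this rate forces $\max_iZ_i=O_P(\sqrt n)$, by Theorem~\ref{thm:lower}(b). If $\max_iZ_i<x$, then no jump of size at least $x$ has occurred. Hence $1/2\le\exp(-nF(C\sqrt n))$ for some $C$ and all large $n$, which gives $F(x)=O(x^{-2})$.

(b) Combine Theorem~\ref{thm:tails}(a), Lemma~\ref{lem:monotone} with $v=\nu^0$, and Theorem~\ref{thm:lower}(b). For the last statement, note that $\sqrt n\,\sigma_n(\nu^0)$ increases to $\sum_k\sqrt{\nu^0_k}$.
\end{proof}

\section{Outlook}\label{sec:outlook}

For uniform Dirichlet weights, our results determine the rate of contraction over every tail class and at every non-increasing L\'evy measure. Three questions remain open.

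First, for an irregular $\nu^0$, such as one with a very sparse support, the lower bound $\sigma_n(\nu^0)$ can be much smaller than the upper bound $\psi_n(F)$. We have not shown that the posterior attains $\sigma_n(\nu^0)$ in such cases.

Second, suppose that some $\alpha_k<1$ and that no moment of order greater than three exists. Then Theorem~\ref{thm:tails}(b) loses a logarithmic factor; for jumps of finite variance and $m_n\asymp\sqrt n$ it gives $\log n/\sqrt n$. We do not know whether this loss is real.

Third, like the theorem of \citet{gmm20}, our results concern equidistant observations. They also do not cover the additional hyperpriors that those authors use in their sampler.

\appendix
\section{Technical results}\label{app:lemmas}

\begin{lemma}\label{lem:maximal}
Let $1<s\le2$, and let $Y_1,Y_2,\ldots\ge0$ be adapted to a filtration $(\mathcal F_k)$, with $\ee[Y_k^s\mid\mathcal F_{k-1}]\le C$. Then $\pp(\sup_{x\ge1}x^{-1}\sum_{k\le x}Y_k>B)\le C'B^{-s}$, where $C'$ depends only on $C$ and $s$.
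\end{lemma}

\begin{proof}
For martingale differences $\xi_k$ one has $\ee|\sum_k\xi_k|^s\le2\sum_k\ee|\xi_k|^s$; see \citet{vbe65}. Apply this to $\xi_k=Y_k-\ee[Y_k\mid\mathcal F_{k-1}]$. For large $B$ it gives $\pp(\sum_{k\le2^j}Y_k>2^{j-1}B)\le C''2^{j(1-s)}B^{-s}$. Now sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
The terms $|S|$, $r$, $n\|\hat q-q^0\|_1$ and $\sum_z\sqrt{n_z}$ are $O_\pp(n\eps)$, by assumption, Lemma~\ref{lem:mixture} and \eqref{eq:means}. Also $\sum U\le n\|\hat q-q^0\|_1$ and $\ee U_0\le1$.

Compare the law of $(n_z)_{z\ge1}$ with that of independent Poisson$(nq^0_z)$ variables. The density of the first with respect to the second is at most
\[
\max_j\pp\bigl(\operatorname{Poisson}(nq^0_0)=j\bigr)\big/\pp\bigl(\operatorname{Poisson}(n)=n\bigr)\le C .
\]
For a Poisson$(m)$ variable $N$,
\[
\ee(\sqrt N-\sqrt m)^4\le\min\bigl\{\ee(N-m)^2,\ \ee(N-m)^4/m^2\bigr\}\le4 .
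\]
So Lemma~\ref{lem:maximal} gives \eqref{eq:G2} for $U$.

Now condition on the data and on $r$, on the event where \eqref{eq:standing} holds and $r\le n$. Put $n'=n+r$ and fix $z\in S$. Given all other coordinates, $x=n'\nu_z$ has a density proportional to
\[
x^{\alpha_z-1}(x+y)^{n_z}e^{-x}Q(x),
\]
where $y=n'(f_z-\nu_z)\ge0$ does not depend on $x$, and $Q$ is non-decreasing. Dropping a non-decreasing factor makes $x$ stochastically smaller. Conditionally, therefore,
\[
\pp(n'\nu_z\le t)\le\frac{t^{\alpha_z}}{\Gamma(1+\alpha_z)},\qquad
\pp(n'f_z\le t)\le\frac{t^{n_z+\alpha_z}}{\alpha_z\Gamma(n_z+\alpha_z)} .
\]
For $n_z\ge1$ we have $\Gamma(n_z+\alpha_z)\ge\Gamma(n_z)/2\ge(n_z/e)^{n_z}/(2n_z)$. Taking $t=2\theta n_z$ with $\theta\le1/12$ gives
\[
\pp(f_z\le\theta\hat q_z)\le Cn_z^2\,\theta^{\ua}(2e\theta)^{n_z}\le Cn_z^2\,2^{-n_z}\theta^{1+\ua}.
\]
Thus $V_z$ and $W_z$ have conditional moments of order $s=1+\ua/2$ bounded by $C$. The same holds given only $\nu_1,\dots,\nu_{z-1}$, and both variables are functions of $\nu_1,\dots,\nu_z$. Lemma~\ref{lem:maximal} gives \eqref{eq:G2} for $V$ and $W$. Both vanish outside $S$, so Markov's inequality gives $\sum(V+W)=O_\pp(|S|)$.
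\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $q,g,\hat q\ge0$ be numbers and $\eta/3\le\eta'\le1/4$. If $q>0$, let $\rho=\max(g/q,\eta')$. If $q=0$, let $\hat q=0$ and $\rho=1$. Then
\begin{gather}
\hat q\log\rho+q-g\ge\tfrac12(\sqrt q-\sqrt g)^2-C_\eta(\sqrt{\hat q}-\sqrt g)^2,\label{eq:p1}\\
\max\bigl(g-q-q\log\rho,\ q\log^2\rho\bigr)\le C_\eta(\sqrt q-\sqrt g)^2.\label{eq:p2}
\end{gather}
\end{lemma}

\begin{proof}
The case $q=0$ is clear, so let $q>0$. The function $h(x,y)=x\log(x/y)-x+y$ satisfies $(\sqrt x-\sqrt y)^2\le h(x,y)\le(x-y)^2/y$. If $\hat q<4g$, the left-hand side of \eqref{eq:p1} is at least
\[
h(\hat q,q)-h(\hat q,g)\ge(\sqrt{\hat q}-\sqrt q)^2-9(\sqrt{\hat q}-\sqrt g)^2,
\]
and $(\sqrt{\hat q}-\sqrt q)^2\ge\frac12(\sqrt q-\sqrt g)^2-(\sqrt{\hat q}-\sqrt g)^2$. If $\hat q\ge4g$, it is at least $(\sqrt q-\sqrt g)^2-2g-\hat q\log(1/\eta')$, and $4g\le\hat q\le4(\sqrt{\hat q}-\sqrt g)^2$. This proves \eqref{eq:p1}.

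For \eqref{eq:p2}, divide by $q$ and put $t=\sqrt{g/q}$. If $t^2\ge\eta'$, use $|\log t|\le|t-1|/\sqrt{\eta'}$ and $t^2-1-2\log t\le(1+2/t)(t-1)^2$. If $t^2<\eta'$, the left-hand side is at most $C_\eta$, while $(t-1)^2\ge1/4$.
\end{proof}

\begin{lemma}\label{lem:sqrt}
For all $z\ge0$, $(f^0*\sqrt{f^0})_z\le e^{\sqrt{\la^0z}}\sqrt{f^0_z}$.
\end{lemma}

\begin{proof}
Let $f^{[j]}=(\nu^0)^{*j}/j!$. Then $f^{[j]}*f^{[i]}=\binom{i+j}jf^{[i+j]}$, and $f^{[i]}_z=0$ for $i>z$. Hence $(f^{[j]}*f^0)_z\le\binom zjf^0_z\le z^jf^0_z/j!$. The mass of $f^{[j]}$ is $(\la^0)^j/j!$, so the Cauchy--Schwarz inequality gives $(f^{[j]}*\sqrt{f^0})_z\le(\la^0z)^{j/2}\sqrt{f^0_z}/j!$. Sum over $j$.
\end{proof}

\begin{lemma}\label{lem:tolerance}
Let $K\le n$ and $w_z=e^{-z/K}$, and let $t$ be given by \eqref{eq:tk}. If $|\mu-\nu^0|\le\min(t,\nu^0)$, then $\sum\sqrt w\,(\sqrt{f_\mu}-\sqrt{f^0})^2\le CK/n$.
\end{lemma}

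\begin{proof}
Write $s=|\mu-\nu^0|=s'+s''$, with $0\le s'_k\le e^{k/(8K)-4\la^0K}\sqrt{f^0_k/n}$ and $0\le s''_k\le e^{k/(8K)}/n$. Then $|f_\mu-f^0|\le f^0*(\exp(s)-\delta_0)=x+y$, where
\[
x=f^0*s',\qquad y=f^0*\Bigl(s''+\sum_{j\ge2}s^{*j}/j!\Bigr).
\]
Considering the cases $x_z\ge y_z$ and $x_z<y_z$, we get $(\sqrt{f_\mu}-\sqrt{f^0})^2\le4x^2/f^0+2y$, with $0/0=0$. By Lemma~\ref{lem:sqrt} and $2\sqrt{\la^0z}\le z/(8K)+8\la^0K$,
\[
\sqrt{w_z}\,\frac{x_z^2}{f^0_z}\le\frac1n\exp\Bigl(-\frac z{4K}-8\la^0K+2\sqrt{\la^0z}\Bigr)\le\frac{e^{-z/(8K)}}n ,
\]
and these terms add up to at most $CK/n$.

The functional $v\mapsto\sum\sqrt w\,v$ turns convolutions into products. We have $\sum\sqrt w\,s''\le CK/n$. By the Cauchy--Schwarz inequality, $\sum\sqrt w\,s\le C\sqrt{K/n}\le C$. Hence $\sum\sqrt w\,y\le CK/n$.
\end{proof}

\begin{lemma}\label{lem:coordinate}
Let $k\geq1$ and $H=\sum_{z\le k}d_z$. If $H\le c$ for a small enough $c$, then
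\[
|\nu_k-\nu^0_k|\le C\Bigl(e^{\sqrt{\la^0k}}\sqrt{f^0_kH}+H\Bigr).
\]
\end{lemma}

\begin{proof}
Since $|\la-\la^0|\le C\sqrt{d_0}$, we have $\sum_{z\le k}(\sqrt{f_z}-\sqrt{f^0_z})^2\le CH$. Hence $|f_z-f^0_z|\le C(\sqrt{f^0_zH}+H)$ for $z\le k$, and $\sum_{z\le k}|f_z-f^0_z|\le C\sqrt H$.

Let $v=\exp(-\nu^0)*(f-f^0)$, so that $v_0=0$ and $|v|\le f^0*|f-f^0|$. By Lemma~\ref{lem:sqrt}, $|v_k|$ satisfies the claimed bound. Also $\sum_{z\le k}|v_z|\le C\sqrt H\le1/2$. Now $\exp(\nu-\nu^0)=\delta_0+v$, so $\nu-\nu^0=\sum_{j\ge1}(-1)^{j+1}v^{*j}/j$ as formal power series. The terms with $j\ge2$ contribute at most $CH$ to the $k$th entry.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $v$ be a finite measure with $v_1\ge v_2\ge\dots$, whose tail function $\bar v$ satisfies $\bar v(x)\ge F(2x)/2$ for all $x>0$. Then $\psi_n(F)\le36\sigma_n(v)$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_n(v)$ and $m=\#\{k:v_k\ge1/n\}$, so that $\sigma=\sum_{k\le m}\sqrt{v_k/n}+\sum_{k>m}v_k$. With $L$ running over powers of two,
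\[
\sqrt{\bar v(y)}\le\sqrt\sigma+\sum_{L\le m}\sqrt{Lv_L}\,\ind\{y<2L\}.
\]
Divide by $\sqrt y$, integrate, and use $L\sqrt{v_L}\le2\sum_{L/2<k\le L}\sqrt{v_k}$. This gives
\[
J_{\bar v}(x)\le2\sqrt{x\sigma}+2\sqrt2\sum_{L\le m}L\sqrt{v_L}\le2\sqrt{x\sigma}+6\sqrt n\,\sigma .
\]
The assumption on $\bar v$ implies $J_F(x)\le2J_{\bar v}(x/2)\le2J_{\bar v}(x)$. By \eqref{eq:rate}, $\psi=\psi_n(F)$ thus satisfies $\psi\le4\sqrt{\psi\sigma}+12\sigma$, that is, $\sqrt\psi\le6\sqrt\sigma$.
\end{proof}

\end{document}
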